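\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\let\theta\vartheta
\let\phi\varphi
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\Uad}{\mathcal U_{ad}}

\title{Optimal control for a conserved phase field system\\
without viscosity and without strict separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
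We consider the distributed control of the conserved Caginalp system in three
space dimensions. We derive first order necessary optimality conditions for the
nonviscous system with a singular potential, the logarithmic one included,
without assuming that the phase variable stays away from the pure phases. We also
prove that the times at which a pure phase is reached form a set of Hausdorff
dimension at most $1/4$, which is $\cH^{1/4}$-null in the logarithmic case. If the
final time belongs to this set, we need an $H^1$ condition on the final targets.
Uniqueness of the adjoint state is obtained when the set contains no positive time.
\end{abstract}

\section{Introduction}

This paper deals with the optimal control of the conserved phase field system
(see~\cite{Cag})
\begin{equation}\label{state}
\dt\theta+\ell\dt\phi-\Delta\theta=u,\qquad \dt\phi-\Delta\mu=0,\qquad
\mu=\tau\dt\phi-\Delta\phi+\cW'(\phi)-\gamma\theta
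\end{equation}
in $Q:=(0,T)\times\Omega$, where $\Omega\subset\R^3$, under the conditions
\begin{equation}\label{bic}
\partial_n\theta=\partial_n\phi=\partial_n\mu=0\ \text{ on }(0,T)\times\partial\Omega,
\qquad \theta(0)=\theta_0,\quad \phi(0)=\phi_0 .
\end{equation}
The unknowns are the relative temperature $\theta$, the phase variable $\phi$ and
the chemical potential $\mu$, and the control is the heat source $u$. The
constants $\ell$ and $\gamma$ are positive, and $\tau\in[0,1]$ measures the
viscosity. The potential $\cW$ has a convex part, whose derivative we call
$\beta$, and a smooth part. The example we have in mind is
\begin{equation}\label{log}
\cW_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_0r^2,\qquad r\in(-1,1).
\end{equation}
The problem is to minimize
\begin{equation}\label{cost}
\begin{split}
\cJ(u):={}&\frac{\kappa_1}2\int_Q(\theta-\theta_Q)^2+\frac{\kappa_2}2\int_Q(\phi-\phi_Q)^2\\
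&+\frac{\kappa_3}2\int_\Omega(\theta(T)-\theta_\Omega)^2
+\frac{\kappa_4}2\int_\Omega(\phi(T)-\phi_\Omega)^2
\end{split}
\end{equation}
over the box $\Uad:=\{u\in L^\infty(Q):\ u_{\min}\le u\le u_{\max}\text{ a.e. in }Q\}$.

Colli, Gilardi, Marinoschi and Rocca~\cite{CGMR} proved that optimal controls
exist. They derived first order conditions under the assumption that
\begin{equation}\label{old}
\text{either}\quad D(\beta)=\R,\qquad\text{or}\quad \tau>0\ \text{ and }\
\beta(\phi_0)\in L^\infty(\Omega).
\end{equation}
This assumption ensures \emph{strict separation}: $\phi$ takes its values in a
compact subset of the domain $D(\beta)$, so that the coefficient $\cW''(\phi)$ of
the adjoint system is bounded. It excludes the classical Cahn--Hilliard dynamics,
$\tau=0$, with the potential~\eqref{log}.

For that dynamics, strict separation is known in two dimensions~\cite{MZ}. In
three dimensions it is known at almost every time~\cite{MZ} and for large
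times~\cite{AW}. It also holds if the logarithm is replaced by a sufficiently
strong power singularity~\cite{MZ,LP}, and for the nonlocal equation~\cite{Poi}.
For the local logarithmic equation it is, as far as we know, still an open problem
(see the discussion in~\cite{Gio}). The control literature reflects this.
First order conditions for nonviscous logarithmic systems are restricted to two
dimensions in \cite{CGRS,CGSS}, and the second order theory concerns viscous
systems~\cite{CST} or regular potentials~\cite{CS}. The closest result that does
not rely on separation is due to Hinterm\"uller and Wegner~\cite{HW}. They treat
the isothermal equation with a class of potentials including the double obstacle,
and obtain a system of C-stationarity type as a limit of regularized problems.

We remove assumption~\eqref{old}. For every $\tau\in[0,1]$ and every potential
admitted in~\cite{CGMR}, an optimal control satisfies the usual variational
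inequality. The adjoint system contains the true coefficient $\cW''(\phi)$ and no
additional multiplier, and the adjoint state is continuous in $L^2(\Omega)$ at all
times. This includes the \emph{singular times}, at which $\phi$ reaches an
end-point of $D(\beta)$. Our second result bounds the set of these times. Its
Hausdorff dimension is at most $1/4$, and its $\cH^{1/4}$ measure is zero
for~\eqref{log}. The bound also applies to the isothermal Cahn--Hilliard equation
and seems to be new there too. It is an analogue of Scheffer's theorem~\cite{Sch}
on the Navier--Stokes equations. For the spatial size of a contact set at fixed
times, in a different model, see~\cite{LX}.

We do not prove that the set of singular times is empty for~\eqref{log}. If it
contains positive times, we obtain neither the uniqueness of the adjoint state nor
the differentiability of $\cJ$. If it contains $T$, we need one combination of the
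final targets to lie in $H^1(\Omega)$.

Section~\ref{STATEMENT} collects the assumptions and the statements. The singular
times are studied in Section~\ref{STATE}. In Section~\ref{INCR} we represent the
increments of $\cJ$ without differentiating the state, and in Section~\ref{OPT} we
deduce the optimality conditions.

\section{Statement of the problem and results}\label{STATEMENT}

Let $\Omega\subset\R^3$ be open, bounded, connected and of class $C^{1,1}$, and put
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \partial_nv=0\}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$H$, $\|\cdot\|_2$ for the norm of $L^2(Q)$, $\|\cdot\|_\infty$ for the essential
supremum norm on $\Omega$ or $Q$, and $v_\Omega$ for the mean value of $v$. The
operator $A:=-\Delta$ with domain $W$ is self-adjoint in $H$ and has compact
resolvent. It satisfies $\|A^{1/2}v\|=\|\nabla v\|$ for $v\in V$, and it extends by
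duality to maps $V\to V'$ and $H\to W'$. If $v$ has zero mean, we set
$\|v\|_*:=\|A^{-1/2}v\|$.

The following assumptions, which are those of~\cite{CGMR} without~\eqref{old}, are
in force throughout.
\begin{itemize}
\item[(A1)] $\cW=\widehat\beta+\widehat\pi$. The function
$\widehat\beta:\R\to[0,+\infty]$ is convex and lower semicontinuous, with
$\widehat\beta(0)=0$. The domain of $\beta:=\partial\widehat\beta$ is an open
interval $D=(r_-,r_+)$, and $\beta\in C^2(D)$. The function
$\pi:=\widehat\pi'\in C^2(\R)$ is Lipschitz continuous.
\item[(A2)] $\theta_0\in V\cap L^\infty(\Omega)$, $\phi_0\in W$,
$\beta(\phi_0)\in H$ and $-\Delta\phi_0+\beta(\phi_0)+\pi(\phi_0)\in V$.
\item[(A3)] $\kappa_i\ge0$, $\theta_Q,\phi_Q\in L^2(Q)$,
$\theta_\Omega,\phi_\Omega\in H$, and $u_{\min}\le u_{\max}$ belong to $L^\infty(Q)$.
\end{itemize}
By maximal monotonicity, $|\beta|$ tends to $+\infty$ at every finite end-point of
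$D$. By (A2), we have $\widehat\beta(\phi_0)\in L^1(\Omega)$ and
$m_0:=(\phi_0)_\Omega\in D$. We take the following facts from \cite[Section~2]{CGMR},
where they are stated without assuming~\eqref{old}.

\begin{proposition}[\cite{CGMR}]\label{WP}
For every $u\in L^\infty(Q)$, problem \eqref{state}--\eqref{bic} has a unique
solution such that
\begin{gather*}
\theta\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W)\cap L^\infty(Q),\\
\phi\in W^{1,\infty}(0,T;V')\cap H^1(0,T;V)\cap L^\infty(0,T;W),\qquad
\tau^{1/2}\phi\in W^{1,\infty}(0,T;H),\\
\mu\in L^\infty(0,T;V)\cap L^2(0,T;W),\qquad \tau^{1/2}\mu\in L^\infty(0,T;W).
\end{gather*}
The corresponding norms are bounded when $\|u\|_\infty$ is bounded, and
$\phi(t)_\Omega=m_0$ for all $t$. The map $u\mapsto(\theta,\phi)$ is Lipschitz
continuous with respect to the $L^2(Q)$ norms. The functional $\cJ$ attains its
minimum on $\Uad$.
\end{proposition}

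It follows that $\phi\in C^0(\overline Q)$ and that $\beta(\phi)\in L^\infty(0,T;H)$.
We define the contact set and the set of singular times by
\[
K(u):=\{(t,x)\in\overline Q:\ \phi(t,x)\in\partial D\},\qquad
\cT(u):=\{t\in[0,T]:\ K_t\neq\emptyset\},
\]
where $K_t:=\{x:(t,x)\in K(u)\}$. Both sets are compact, and both are empty if
$D=\R$. The continuity of $\phi$ and Fatou's lemma give
\begin{equation}\label{slices}
\sup_{t\in[0,T]}\|\beta(\phi(t))\|<\infty,\qquad
|K_t|=0\quad\text{for every }t\in[0,T].
\end{equation}
In our first result, $\cH^d$ is the $d$-dimensional Hausdorff measure on $\R$ and
$\delta(r):=\operatorname{dist}(r,\partial D)$.

\begin{theorem}\label{Times}
Let $u\in L^\infty(Q)$.
\begin{itemize}
\item[$i)$] If $\tau>0$, then $\cT(u)\subset\{0\}$.
\item[$ii)$] If $\tau=0$, then the Hausdorff dimension of $\cT(u)$ is at most $1/4$.
\item[$iii)$] Let $\tau=0$ and suppose that $|\beta(r)|\ge c_1|\ln\delta(r)|$ for
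some $c_1>0$ whenever $\delta(r)$ is small. Then $\cH^{1/4}(\cT(u))=0$.
\item[$iv)$] Let $\tau=0$ and suppose that $|\beta(r)|\ge c_1\delta(r)^{-\alpha}$ for
some $c_1>0$ and $\alpha\in(0,1/3]$ whenever $\delta(r)$ is small. Then
\[
\cH^d(\cT(u))=0\qquad\text{for}\quad d=\frac{1-3\alpha}{4(1+\alpha)} .
\]
In particular, $\cT(u)$ is empty if $\alpha=1/3$.
\end{itemize}
\end{theorem}

We turn to the adjoint problem. Given $u\in L^\infty(Q)$ and its state, we set
\[
g_1:=\kappa_1(\theta-\theta_Q),\quad g_2:=\kappa_2(\phi-\phi_Q),\quad
g_3:=\kappa_3(\theta(T)-\theta_\Omega),\quad g_4:=\kappa_4(\phi(T)-\phi_\Omega).
\]
We shall assume that
\begin{equation}\label{final}
T\notin\cT(u)\qquad\text{or}\qquad \kappa_4\phi_\Omega-\ell\kappa_3\theta_\Omega\in V .
\end{equation}
By Theorem~\ref{Times}, this is automatic under~\eqref{old}. It also holds for
every $u$ if the final targets belong to $V$, or if $\kappa_3=\kappa_4=0$. We
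introduce the weight
\[
\omega(t):=1\quad\text{if }\tau>0\text{ or }\kappa_4\phi_\Omega-\ell\kappa_3\theta_\Omega\in V,
\qquad \omega(t):=T-t\quad\text{otherwise}.
\]

\begin{definition}\label{Adj}
An \emph{adjoint state} for $u$ is a pair $(q,p)$ with
\begin{gather}
q\in H^1(0,T;V')\cap L^2(0,T;V),\qquad p\in C^0([0,T];H)\cap L^2(0,T;W),\label{reg1}\\
\tau Ap\in L^\infty(0,T;H),\qquad \omega^{1/2}p\in L^\infty(0,T;V),\label{reg2}\\
\omega^{1/2}Ap\in L^2(0,T;V),\qquad \omega\,\beta'(\phi)|Ap|^2\in L^1(Q),\label{reg3}
\end{gather}
that satisfies
\begin{gather}
-\dt q+Aq-\gamma Ap=g_1\quad\text{in }L^2(0,T;V'),\label{adj1}\\
\int_Q\Big((p+\tau Ap)\,\dt\zeta+\nabla(Ap-\ell q)\cdot\nabla\zeta
+\big(\cW''(\phi)+\ell\gamma\big)Ap\,\zeta\Big)=\int_Q(g_2-\ell g_1)\zeta,\label{adj2}\\
q(T)=g_3,\qquad (I+\tau A)p(T)=g_4-\ell g_3.\label{adj3}
\end{gather}
Here \eqref{adj2} is required for every $\zeta\in H^1(Q)$ that vanishes near
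$K(u)$, near $t=0$ and near $t=T$.
\end{definition}

\begin{remark}\label{Meaning}
On a compact interval $I$ disjoint from $\cT(u)$, the function $\cW''(\phi)$ is
bounded and \eqref{adj2} yields
\begin{equation}\label{adjW}
-\dt(p+\tau Ap)+A(Ap-\ell q)+\big(\cW''(\phi)+\ell\gamma\big)Ap=g_2-\ell g_1
\quad\text{in }L^2(I;W').
\end{equation}
So \eqref{adj1}--\eqref{adj3} is the adjoint problem of~\cite{CGMR} when
$\cT(u)=\emptyset$.

Let $\tau=0$. Multiply \eqref{adj1} and \eqref{adjW} by cut-off functions supported
in $(0,T)\setminus\cT(u)$, and apply $L^2$ maximal regularity, first for $A$ and
then for $A^2$. Since $\cT(u)$ is a null set, we obtain
\[
-\dt q-\Delta q+\gamma\Delta p=g_1,\qquad
-\dt p+\Delta^2p-\cW''(\phi)\Delta p-\ell\dt q=g_2\qquad\text{a.e. in }Q,
\]
with $q(t),p(t),\Delta p(t)\in W$ for almost every $t$.

For the potential~\eqref{log}, identity \eqref{adj2} also holds for
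$\zeta=(1-\phi^2)\psi$, where $\psi\in C^1(\overline Q)$ vanishes near $t=0$ and
$t=T$ but not necessarily near $K(u)$. Indeed, one can test with
$(1-\phi^2-\eps)^+\psi$ and let $\eps\searrow0$, because $(1-r^2)\beta'(r)=2$.
\end{remark}

\begin{theorem}\label{Exadj}
Let $u\in L^\infty(Q)$ satisfy~\eqref{final}. Then an adjoint state for $u$ exists.
If $\cT(u)\subset\{0\}$, then it is unique and
\begin{equation}\label{frechet}
\cJ(u+h)-\cJ(u)=\int_Qq\,h+o(\|h\|_2)\qquad\text{as }\|h\|_\infty\to0 .
\end{equation}
\end{theorem}

We can now state the main result. We call $u^*\in\Uad$ \emph{locally optimal} if
$\cJ(u^*)\le\cJ(u)$ for all $u\in\Uad$ with $\|u-u^*\|_\infty$ small enough.

\begin{theorem}\label{Main}
Let $\tau\in[0,1]$, and let $u^*$ be a locally optimal control that
satisfies~\eqref{final}. Then there is an adjoint state $(q,p)$ for $u^*$ such that
\begin{equation}\label{VI}
\int_Qq\,(u-u^*)\ge0\qquad\text{for every }u\in\Uad .
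\end{equation}
In particular, $u^*=u_{\min}$ a.e.\ on $\{q>0\}$ and $u^*=u_{\max}$ a.e.\ on $\{q<0\}$.
\end{theorem}

Combining the three theorems gives the following statement.

\begin{corollary}
$i)$ Let $\tau=0$, $\cW=\cW_{log}$ and $\theta_\Omega,\phi_\Omega\in V$. Then every
locally optimal control $u^*$ satisfies \eqref{VI} for some adjoint state, and
$\cH^{1/4}(\cT(u^*))=0$.

$ii)$ Suppose that $D=\R$, or that $\tau>0$, or that
$|\beta(r)|\ge c_1\delta(r)^{-1/3}$ near $\partial D$. Then, for arbitrary targets
as in {\rm(A3)}, $\cJ$ is Fr\'echet differentiable on $L^\infty(Q)$, the adjoint
state is unique, and every locally optimal control satisfies~\eqref{VI}.
\end{corollary}

In the proofs, $c$ denotes positive constants that may change at each occurrence.
They may depend on the data, on $\tau$ and on the fixed control $u$, but not on
increments or approximation parameters.

\section{The state system and its singular times}\label{STATE}

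Here we prove Theorem~\ref{Times}. We set
\[
g:=\gamma\theta-\pi(\phi)\in H^1(0,T;H)\cap L^\infty(Q).
\]
We only discuss contact with $r_+$, which we suppose finite. The argument for
$r_-$ is symmetric.

\medskip\noindent{\bf The viscous case.}
If $\tau>0$, then $\mu$ is bounded. Choose $r\in D$ with
$\beta(r)\ge\|\mu+g\|_\infty+1$ and put $\rho(t):=\max\{r_+-t/\tau,\,r\}$. On the
set $\{\phi>\rho\}$ we have
\[
\tau\dt(\phi-\rho)+A\phi=\mu+g-\beta(\phi)-\tau\rho'\le0 .
\]
Since $\phi_0\le\rho(0)$, testing by $(\phi-\rho)^+$ gives $\phi\le\rho$. As
$\rho(t)<r_+$ for $t>0$, statement $i)$ follows.

\medskip\noindent{\bf The nonviscous case.}
For the rest of the section $\tau=0$, so that
\begin{equation}\label{CH}
\dt\phi+A\mu=0,\qquad \mu=A\phi+\beta(\phi)-g .
\end{equation}
The function $\phi$ is weakly continuous with values in $W$. If $s\to t$, then
$\beta(\phi(s))\to\beta(\phi(t))$ pointwise outside $K_t$, hence weakly in $H$
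by~\eqref{slices}. Thus the second equation in~\eqref{CH} defines $\mu(t)$ for
\emph{every} $t\in[0,T]$, as a weakly continuous $H$-valued function. Since
$\mu\in L^\infty(0,T;V)$, this representative is bounded and weakly continuous
in~$V$. Similarly, $\|g(t)\|_\infty\le\|g\|_\infty$ for every~$t$.

The first lemma gives $\mu$ half a time derivative in~$V$. Such a gain from
convexity is known for abstract evolution inequalities from the work of
Savar\'e~\cite{Sav}. We need a version that holds at each single time.

\begin{lemma}\label{Half}
There is a finite nonnegative Borel measure $\nu$ on $[0,T]$ such that
\begin{equation}\label{half}
\frac1\sigma\int_t^{t+\sigma}\|\nabla(\mu(s)-\mu(t))\|^2\,ds\le\nu([t,t+\sigma])
\qquad\text{whenever }0\le t<t+\sigma\le T .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_kv:=(v(\cdot+k)-v)/k$. The function $d_k\phi$ has zero mean. By \eqref{CH},
the monotonicity of $\beta$ and the Poincar\'e inequality,
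\[
\frac d{dt}\|d_k\phi\|_*^2=-2(d_k\mu,d_k\phi)
\le-2\|\nabla d_k\phi\|^2+2(d_kg,d_k\phi)\le C_\Omega\|d_kg\|^2 .
\]
Let $G\subset(0,T)$ be the set of full measure on which $\phi$ is differentiable
in $V'$ with $\dt\phi=-A\mu$. On $G$ we have $\|\dt\phi\|_*=\|\nabla\mu\|$.
Integrating between two points of $G$ and letting $k\searrow0$, we see that the
bounded function
\[
F(t):=\|\nabla\mu(t)\|^2-C_\Omega\int_0^t\|\dt g\|^2
\]
is nonincreasing on $G$. Let $\nu_0$ be the finite measure $-F'$ on $(0,T)$. After
removing a countable set from $G$, we have
\begin{equation}\label{drop}
\|\nabla\mu(t)\|^2-\|\nabla\mu(s)\|^2\le F(t)-F(s)=\nu_0([t,s])
\qquad\text{for }t<s\text{ in }G .
\end{equation}

Next, $\mu(t)+g(t)$ is a subgradient in $H$, at the point $\phi(t)$, of the convex
functional $\mathcal E(v):=\int_\Omega(\frac12|\nabla v|^2+\widehat\beta(v))$. Let
$t\in G$ and $I:=[t,t+\sigma]$. The chain rule for convex functionals
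\cite[Lemme~3.3]{Bre} and the subgradient inequality give
\[
\int_I(\mu(s)+g(s),\dt\phi(s))\,ds=\mathcal E(\phi(t+\sigma))-\mathcal E(\phi(t))
\ge\int_I(\mu(t)+g(t),\dt\phi(s))\,ds .
\]
Since $\dt\phi=-A\mu$, this implies
\begin{align*}
2\int_I\big(\nabla(\mu(s)-\mu(t)),\nabla\mu(s)\big)\,ds
&\le2\int_I(g(s)-g(t),\dt\phi(s))\,ds\\
&\le\sigma\int_I\big(\|\dt g\|^2+\|\dt\phi\|^2\big).
\end{align*}
We use the identity $2(a-b)\cdot a=|a-b|^2+|a|^2-|b|^2$ on the left and
apply~\eqref{drop}. This proves \eqref{half} for $t\in G$, with
$\nu:=\nu_0+(\|\dt g\|^2+\|\dt\phi\|^2)\,dt$. For arbitrary $t$, apply the result on
$[t_j,t+\sigma]$ with $G\ni t_j\searrow t$, and conclude by the weak continuity of
$\mu$ in $V$ and Fatou's lemma.
\end{proof}

Let $R_\lambda:=(I+\lambda A)^{-1}$ for $\lambda>0$. The next lemma controls
$\mu(t)$ in $L^\infty(\Omega)$, one length scale at a time.

\begin{lemma}\label{Scales}
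Let $0\le d<1$. For $\cH^d$-almost every $t\in[0,T]$, which means for every $t$ if
$d=0$, we have
\begin{equation}\label{scales}
\|(R_\lambda-R_{2\lambda})\mu(t)\|_\infty=o(\lambda^{d-1/4})
\qquad\text{as }\lambda\searrow0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $R_\lambda-R_{2\lambda}=f(\lambda A)$, where
\[
0\le f(\xi):=\frac{\xi}{(1+\xi)(1+2\xi)}\le\min\{\xi,\ \xi^{1/2},\ 1,\ \xi^{-1/2}\}.
\]
For $w\in W$ with zero mean, Agmon's inequality and elliptic regularity give
$\|w\|_\infty^2\le c\|A^{1/2}w\|\,\|Aw\|$. We apply this to $w=f(\lambda A)v$. The
spectral theorem yields
\begin{equation}\label{bern}
\|f(\lambda A)v\|_\infty\le c\lambda^{-1/4}\|\nabla v\|,\qquad
\|f(\lambda A)v\|_\infty\le c\lambda^{3/4}\|\nabla Av\|,
\end{equation}
for $v\in V$ and for $v\in D(A^{3/2})$, respectively. Since $D(A^{3/2})$ is dense in
$V$ and $\mu(t)\in V$, the case $d=0$ follows.

Let $d>0$. We use the following density theorem \cite[Thm.~6.9]{Mat}. If $m$ is a
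finite Borel measure on $\R$, $L>0$, and $S_L$ is the set of those $t$ for which
$\limsup_{\sigma\searrow0}(2\sigma)^{-d}m([t-\sigma,t+\sigma])\ge L$, then
$L\,\cH^d(S_L)\le m(S_L)$. Hence the upper limit is finite $\cH^d$-almost
everywhere. Moreover, $S_L$ is Lebesgue null, because $\cH^d(S_L)<\infty$ and
$d<1$. So, if $m$ is absolutely continuous, then $\cH^d(S_L)=0$ for every $L>0$.
We apply these facts to $\nu$ and to $\|\nabla\dt\phi\|^2\,dt$. For $\cH^d$-almost
every $t\in[0,T)$ there is $L_t<\infty$ such that, as $\sigma\searrow0$,
\[
\nu([t,t+\sigma])\le L_t^2\sigma^d,\qquad
\int_t^{t+\sigma}\|\nabla\dt\phi\|^2=o(\sigma^d).
\]
Fix such a $t$, and let $\mu_\sigma$ be the time average of $\mu$ over
$[t,t+\sigma]$. By \eqref{half} and \eqref{CH},
\[
\|\nabla(\mu(t)-\mu_\sigma)\|\le L_t\sigma^{d/2},\qquad
\|\nabla A\mu_\sigma\|=o(\sigma^{(d-1)/2}).
\]
Take $\sigma=\eps\lambda^2$ with $\eps>0$ fixed. Apply the first inequality
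in~\eqref{bern} to $\mu(t)-\mu_\sigma$ and the second to $\mu_\sigma$. We obtain
\[
\limsup_{\lambda\searrow0}\lambda^{1/4-d}\|f(\lambda A)\mu(t)\|_\infty
\le cL_t\,\eps^{d/2},
\]
and \eqref{scales} follows as $\eps\searrow0$.
\end{proof}

We now compare $\phi(t)$ with constants. Only a bound for $R_\lambda\mu(t)$ is
needed, and $\mu(t)$ itself may be unbounded.

\begin{lemma}\label{Compare}
Let $t\in[0,T]$, $\lambda>0$ and $M_\lambda:=\|R_\lambda\mu(t)\|_\infty+\|g\|_\infty$.
If $r\in D$ and $\beta(r)>M_\lambda$, then $\phi(t)\le r+2\lambda M_\lambda$
in~$\overline\Omega$.
\end{lemma}

\begin{proof}
We omit $t$. Since $\mu=R_\lambda\mu+\lambda AR_\lambda\mu$, the function
$\psi:=\phi-\lambda R_\lambda\mu\in W$ satisfies
\[
A\psi+\beta(\phi)=R_\lambda\mu+g\le M_\lambda,\qquad |\psi-\phi|\le\lambda M_\lambda .
\]
Test by $v:=(\psi-r-\lambda M_\lambda)^+$. Where $v>0$ we have $\phi>r$. Therefore
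$\|\nabla v\|^2+(\beta(r)-M_\lambda)\int_\Omega v\le0$, so that $v=0$.
\end{proof}

\noindent{\bf Conclusion of the proof of Theorem~\ref{Times}.}
Let $t$ satisfy~\eqref{scales}, and let $\lambda=2^{-k}$ with $k\to\infty$. We write
$R_\lambda=R_1+\sum_{j=1}^k(R_{2^{-j}}-R_{2^{1-j}})$ and note that
$R_1\mu(t)\in W\subset L^\infty(\Omega)$. This gives
\[
M_\lambda=O(1)\ \text{ if }d>\tfrac14,\qquad
M_\lambda=o(|\ln\lambda|)\ \text{ if }d=\tfrac14,\qquad
M_\lambda=o(\lambda^{d-1/4})\ \text{ if }d<\tfrac14 .
\]
By Lemma~\ref{Compare}, we have $\max\phi(t)<r_+$ as soon as, for some $k$, there
is $r\in D$ with
\begin{equation}\label{goal}
\beta(r)>M_\lambda\qquad\text{and}\qquad 2\lambda M_\lambda<r_+-r .
\end{equation}
For $ii)$, take any $d\in(1/4,1)$ and a fixed $r$ with $\beta(r)>\sup_kM_{2^{-k}}$.
For $iii)$, take $d=1/4$ and $r=r_+-\lambda^{1/2}$, so that
$\beta(r)\ge\frac{c_1}2|\ln\lambda|$. For $iv)$, take
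$d=\frac14-\frac\alpha{1+\alpha}$, which is the value in the statement, and
$r=r_+-\lambda^{1/(1+\alpha)}$. Then $\beta(r)\ge c_1\lambda^{d-1/4}$ and
$r_+-r=\lambda\cdot\lambda^{d-1/4}$. In each case \eqref{goal} holds for large $k$.
Hence $\cT(u)$ is contained in the exceptional set of Lemma~\ref{Scales}.\qed

\begin{remark}
The temperature entered only through the property
$g\in H^1(0,T;H)\cap L^\infty(Q)$. Statements $ii)$--$iv)$ therefore hold for the
isothermal Cahn--Hilliard equation, where $g=-\pi(\phi)$, on every time interval on
which $(\phi,\mu)$ has the regularity of Proposition~\ref{WP}.
\end{remark}

\section{The increments of the cost functional}\label{INCR}

We fix $u\in L^\infty(Q)$ satisfying~\eqref{final} and write $K=K(u)$. We shall
represent $\cJ(u+h)-\cJ(u)$ by means of a backward problem whose coefficient is a
difference quotient of $\cW'$. This is the known device of the averaged adjoint
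(see, e.g., \cite{Stu}). In our case the quotient may be unbounded. We therefore
truncate it and look for estimates that do not depend on the truncation level.

For $0<\|h\|_\infty\le1$, let $(\theta+\Theta,\phi+\Phi,\mu+Z)$ be the state
corresponding to $u+h$. Proposition~\ref{WP} and the Aubin--Lions--Simon lemma
\cite[Sect.~8, Cor.~4]{Sim} imply that
\begin{equation}\label{conv}
\Phi\to0\ \text{ in }C^0(\overline Q),\qquad \Theta\to0\ \text{ in }C^0([0,T];H),
\qquad\text{as }\|h\|_\infty\to0 .
\end{equation}
The function $B^h:=\int_0^1\beta'(\phi+s\Phi)\,ds$ is nonnegative and finite almost
everywhere, and $B^h\Phi=\beta(\phi+\Phi)-\beta(\phi)\in L^2(Q)$. By dominated
convergence we can choose $k_h\ge1/\|h\|_\infty$ such that
\begin{equation}\label{trunc}
\|(B^h-k_h)^+\Phi\|_2\le\|h\|_2^2 .
\end{equation}
We define the bounded functions
\[
b^h:=\min\{B^h,k_h\},\qquad a^h:=b^h+\int_0^1\pi'(\phi+s\Phi)\,ds+\ell\gamma .
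\]
Then $b^h\ge0$ and $|a^h-b^h|\le c$. By~\eqref{conv}, as $\|h\|_\infty\to0$,
\begin{equation}\label{coef}
b^h\to\beta'(\phi),\quad a^h\to\cW''(\phi)+\ell\gamma
\qquad\text{uniformly on compact subsets of }\overline Q\setminus K .
\end{equation}
Let $g_i^h$ be defined like $g_i$, with $(\theta+\Theta/2,\phi+\Phi/2)$ in place of
$(\theta,\phi)$. Put $f^h:=g_2^h-\ell g_1^h$ and $G^h:=g_4^h-\ell g_3^h$. We consider
the problem
\begin{gather}
-\dt q+Aq-\gamma z=g_1^h,\qquad q(T)=g_3^h,\label{lin1}\\
-\dt y+A(z-\ell q)+a^hz=f^h,\qquad y(T)=G^h,\label{lin2}
\end{gather}
where, here and below, $z:=Ap$ and $y:=p+\tau Ap$. For $b\ge0$ we set
\begin{align*}
\cB(q,p;b):={}&\|q\|^2_{H^1(0,T;V')\cap L^2(0,T;V)}+\|p\|_{L^2(0,T;W)}^2
+\|y\|^2_{L^\infty(0,T;H)}\\
&+\|\omega^{1/2}\nabla p\|^2_{L^\infty(0,T;H)}+\int_Q\omega\big(|\nabla z|^2+b\,z^2\big).
\end{align*}
This functional is convex in $(q,p)$.

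\begin{lemma}\label{Bound}
There are $\eps_0\in(0,1]$ and $M>0$ with the following property. If
$0<\|h\|_\infty\le\eps_0$, then \eqref{lin1}--\eqref{lin2} has a solution
$(q^h,p^h)$ such that $y^h\in H^1(0,T;W')$ and $\cB(q^h,p^h;b^h)\le M$.
\end{lemma}

\begin{proof}
We use the Faedo--Galerkin scheme built on the eigenfunctions of $A$, with the
orthogonal projections of the final data. The discrete problems are linear systems
of ordinary differential equations. The first two estimates are performed on their
solutions, and we omit all indices. The data $g_1^h,f^h$ are bounded in $L^2(Q)$,
and $g_3^h,G^h$ are bounded in $H$.

\smallskip\noindent{\it First estimate.}
Test \eqref{lin1} by $q$ and \eqref{lin2} by $p$. With
$E_0:=\|q\|^2+\|p\|^2+\tau\|\nabla p\|^2$, Young's inequality gives
\begin{equation}\label{E0}
-E_0'+\|\nabla q\|^2+\|z\|^2\le c\big(1+\|a^h(t)\|_\infty^2\big)E_0+\|g_1^h\|^2+\|f^h\|^2 .
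\end{equation}

\noindent{\it Second estimate.}
Test \eqref{lin1} by $\ell^2q$ and \eqref{lin2} by $z$. With
$E:=\ell^2\|q\|^2+\|\nabla p\|^2+\tau\|z\|^2$ we get
\begin{multline*}
-\tfrac12E'+\ell^2\|\nabla q\|^2+\|\nabla z\|^2+\int_\Omega b^hz^2\\
=\ell(\nabla q,\nabla z)+\big(f^h-(a^h-b^h)z,z\big)+\ell^2(g_1^h+\gamma z,q).
\end{multline*}
We have $\ell(\nabla q,\nabla z)\le\frac{\ell^2}2\|\nabla q\|^2+\frac12\|\nabla z\|^2$
and $\|z\|^2=(\nabla p,\nabla z)$. Hence
\begin{equation}\label{E1}
-E'+\ell^2\|\nabla q\|^2+\tfrac12\|\nabla z\|^2+2\int_\Omega b^hz^2
\le c\big(E+\|g_1^h\|^2+\|f^h\|^2\big).
\end{equation}
No upper bound for $b^h$ enters this inequality.

Suppose that $\omega\equiv1$. Then $E(T)\le c$. For $\tau>0$ this holds because
$(I+\tau A)^{-1}$ is bounded from $H$ to $W$. For $\tau=0$ it holds because $G^h$ is
bounded in $V$, by Proposition~\ref{WP} and the condition
$\kappa_4\phi_\Omega-\ell\kappa_3\theta_\Omega\in V$. So Gronwall's lemma applies
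to~\eqref{E1}.

Suppose instead that $\omega(t)=T-t$. Then $\tau=0$, and by~\eqref{final} there is
$T_1\in(0,T)$ with $[T_1,T]\cap\cT(u)=\emptyset$. By~\eqref{coef}, $|a^h|\le c$ on
$(T_1,T)\times\Omega$ if $\eps_0$ is small. Thus \eqref{E0} gives uniform bounds on
$[T_1,T]$, and in particular $\int_{T_1}^TE\le c$. We multiply \eqref{E1} by
$\omega$. Since $-\omega E'=-(\omega E)'-E$ and $E\le c\,\omega E$ on $(0,T_1)$,
Gronwall's lemma applies to $\omega E$.

In both cases, using the Poincar\'e inequality for $p-p_\Omega$ and for $z$, we
conclude that
\begin{equation}\label{unif}
\begin{split}
&\sup_{[0,T]}\big(\|q\|^2+\|y-y_\Omega\|^2+\omega\|\nabla p\|^2\big)\\
&\qquad+\int_Q\big(|\nabla q|^2+z^2+\omega|\nabla z|^2+\omega\,b^hz^2\big)\le c .
\end{split}
\end{equation}
For fixed $h$, estimate \eqref{E0} also bounds $y_\Omega=p_\Omega$, and the
equations bound $\dt q$ in $L^2(0,T;V')$ and $\dt y$ in $L^2(0,T;W')$. We can
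therefore pass to the limit in the scheme. We obtain a solution that
satisfies~\eqref{unif} and for which $y$ is weakly continuous in~$H$. Integration
by parts in time gives
\begin{equation}\label{parts}
\begin{split}
&(y(t),\zeta(t))+\int_t^T\big((y,\dt\zeta)+(z-\ell q,A\zeta)+(a^hz,\zeta)\big)\\
&\qquad=(G^h,\zeta(T))+\int_t^T(f^h,\zeta)
\end{split}
\end{equation}
for all $t\in[0,T]$ and all $\zeta\in H^1(0,T;H)\cap L^2(0,T;W)$.

\smallskip\noindent{\it Third estimate.}
It remains to bound $y_\Omega$ independently of $h$. The choice $\zeta=1$ is
useless, since we do not control $\int_Q b^h|z|$. We take $\zeta=\chi(\phi)$, where
$0\le\chi\in C_c^\infty(D)$ and $\chi(m_0)>0$. This function is admissible
in~\eqref{parts}, because $\phi\in H^1(0,T;H)\cap L^\infty(0,T;W)$ and
$W\subset W^{1,4}(\Omega)$. Its support is a compact subset of
$\overline Q\setminus K$, so $|a^h\zeta|\le c$ if $\eps_0$ is small.

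For every $t$, the continuous function $\phi(t)$ attains its mean value $m_0$ in
the connected set $\Omega$. Hence $t\mapsto\int_\Omega\zeta(t)$ is continuous and
positive on $[0,T]$, and it has a positive minimum. We write
$y=y_\Omega+(y-y_\Omega)$ in \eqref{parts} and use \eqref{unif} to obtain
\[
|y_\Omega(t)|\le c+c\int_t^T\|\dt\zeta(s)\|\,|y_\Omega(s)|\,ds .
\]
Gronwall's lemma yields $|y_\Omega|\le c$. Finally, elliptic regularity bounds $p$
in $L^2(0,T;W)$, and \eqref{lin1} bounds $\dt q$ in $L^2(0,T;V')$.
\end{proof}

\begin{lemma}\label{Increment}
If $0<\|h\|_\infty\le\eps_0$, then
\begin{equation}\label{incr}
\Big|\cJ(u+h)-\cJ(u)-\int_Qq^h\,h\Big|\le c\,\|h\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We write $q,p,y,z$ for $q^h,p^h,y^h,z^h$ and put $e:=\Theta+\ell\Phi$. Since the
cost is quadratic in the state, we have the exact identity
\[
\cJ(u+h)-\cJ(u)=\int_Qg_1^he+(g_3^h,e(T))+\int_Qf^h\Phi+(G^h,\Phi(T)).
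\]
Test \eqref{lin1} by $e$. As $\dt e=h-A\Theta$ and $e(0)=0$, we find
\[
\int_Qg_1^he+(g_3^h,e(T))=\int_Q\big(qh+\ell qA\Phi-\gamma z\Theta-\ell\gamma z\Phi\big).
\]
Next, take $t=0$ and $\zeta=\Phi$ in~\eqref{parts}. Since $\dt\Phi=-AZ$, we have
$(y,\dt\Phi)=(z,\tau\dt\Phi-Z)$. The third equation in~\eqref{state} then gives
\[
\int_Qf^h\Phi+(G^h,\Phi(T))
=\int_Q\Big(z\big(a^h\Phi-\cW'(\phi+\Phi)+\cW'(\phi)+\gamma\Theta\big)-\ell qA\Phi\Big).
\]
We add the last two identities and recall the definition of $a^h$. The result is
\[
\cJ(u+h)-\cJ(u)=\int_Qqh-\int_Qz\,(B^h-k_h)^+\Phi .
\]
Now \eqref{incr} follows from \eqref{trunc} and \eqref{unif}.
\end{proof}

\section{Necessary optimality conditions}\label{OPT}

We keep the notation of the previous section. With $M$ as in Lemma~\ref{Bound}, we
introduce the convex set
\[
\mathcal C:=\{q:\ (q,p)\text{ is an adjoint state for }u\text{ with }
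\cB(q,p;\beta'(\phi))\le M,\text{ for some }p\}.
\]

\begin{lemma}\label{Compact}
If $0<\|h_n\|_\infty\to0$, then a subsequence of $q^{h_n}$ converges in $L^2(Q)$ to
an element of $\mathcal C$. Moreover, $\mathcal C$ is compact in $L^2(Q)$.
\end{lemma}

\begin{proof}
We prove both statements at once. For the first one, let
$q_n,p_n,a_n,b_n,f_n$ be the objects associated with $h_n$. For the second one,
let $(q_n,p_n)$ be adjoint states as in the definition of $\mathcal C$, and put
$a_n:=\cW''(\phi)+\ell\gamma$, $b_n:=\beta'(\phi)$ and $f_n:=g_2-\ell g_1$. In both
cases $\cB(q_n,p_n;b_n)\le M$, and $y_n$ is weakly continuous in $H$. Moreover,
\eqref{adj2} holds with coefficient $a_n$ and datum $f_n$.

Along a subsequence, $(q_n,p_n)$ converges to some $(q,p)$, weakly or weakly star
in the spaces that appear in $\cB$. By the Aubin--Lions lemma, $q_n\to q$ strongly
in $L^2(Q)$. The data converge by~\eqref{conv}, so \eqref{adj1} holds and
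$q(T)=g_3$. Each test function in~\eqref{adj2} is supported in a compact subset of
$\overline Q\setminus K$ on which $\omega$ is bounded away from zero. Hence
\eqref{coef} allows us to pass to the limit in~\eqref{adj2}. For every compact
$S\subset\overline Q\setminus K$, it also gives
\[
\int_S\omega\,\beta'(\phi)z^2\le\liminf_{n\to\infty}\int_Q\omega\,b_nz_n^2 .
\]
Since $K$ is a null set, monotone convergence and lower semicontinuity yield
$\cB(q,p;\beta'(\phi))\le M$.

It remains to prove the continuity of $p$ and its final condition. Fix
$t_0\in[0,T]$ and $v\in C_c^\infty(\Omega\setminus K_{t_0})$. There is a compact
interval $I$, a neighborhood of $t_0$ in $[0,T]$, such that
$I\times\operatorname{supp}v$ does not meet $K$. Therefore
\[
\frac d{dt}(y_n,v)=(z_n-\ell q_n,Av)+(a_nz_n-f_n,v)
\]
is bounded in $L^2(I)$. The set $K_{t_0}$ is closed, and it is null
by~\eqref{slices}, so these functions $v$ are dense in $H$. As $\|y_n(t)\|^2\le M$
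for all $t$ and $n$, the functions $(y_n(\cdot),v)$ are equicontinuous at $t_0$ for
\emph{every} $v\in H$. The point $t_0$ was arbitrary. By Ascoli's theorem and a
diagonal argument, along a further subsequence $y_n(t)\to y(t)$ weakly in $H$ for
every $t$, and $y$ is weakly continuous in $H$. In particular,
$y(T)=g_4-\ell g_3$.

If $\tau>0$, then $p=(I+\tau A)^{-1}y$ is strongly continuous in $H$, because the
resolvent is compact. If $\tau=0$, then $p=y$ is locally bounded in $V$ on
$\{\omega>0\}$, and so it is strongly continuous in $H$ there. Finally, if
$\omega(T)=0$, then $T\notin\cT(u)$ and \eqref{adjW} holds on some interval
$[T_1,T]$. In this case
$p\in H^1(T_1,T;W')\cap L^2(T_1,T;W)\subset C^0([T_1,T];H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exadj}]
By Lemma~\ref{Compact}, $\mathcal C$ is nonempty, so an adjoint state exists.
Suppose that $\cT(u)\subset\{0\}$, and let $t_0>0$. On $[t_0,T]$, the difference of
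two adjoint states solves \eqref{adj1} and \eqref{adjW} with zero data and a bounded
coefficient. We test these equations by the projections of $q$ and $p$ onto the
first $N$ eigenfunctions of $A$, integrate over $(t,T)$ and let $N\to\infty$. This
gives the integrated form of~\eqref{E0} with zero data, so the difference vanishes
on $[t_0,T]$. As $t_0$ is arbitrary, the adjoint state $(q,p)$ is unique.
Lemma~\ref{Compact} now shows that $q^h\to q$ in $L^2(Q)$ as $\|h\|_\infty\to0$, and
\eqref{frechet} follows from~\eqref{incr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We apply the above construction at the control $u^*$. Let $u\in\Uad$ with
$u\ne u^*$, and put $h_n:=(u-u^*)/n$. Then $u^*+h_n\in\Uad$, and for large $n$ local
optimality and \eqref{incr} give
\[
0\le n\big(\cJ(u^*+h_n)-\cJ(u^*)\big)\le\int_Qq^{h_n}(u-u^*)+\frac cn\,\|u-u^*\|_2^2 .
\]
By Lemma~\ref{Compact}, it follows that
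\begin{equation}\label{each}
\max_{q\in\mathcal C}\int_Qq\,(u-u^*)\ge0\qquad\text{for every }u\in\Uad ,
\end{equation}
the case $u=u^*$ being trivial.

The maximizer in~\eqref{each} may depend on $u$. To remove this dependence we use
the minimax theorem~\cite{Sion}: if $X$ and $Y$ are convex subsets of normed
spaces, $X$ is compact, and $F:X\times Y\to\R$ is continuous and affine in each
variable, then $\max_X\inf_YF=\inf_Y\max_XF$. We take $X=\mathcal C$ and $Y=\Uad$,
both with the norm of $L^2(Q)$, and obtain
\[
\max_{q\in\mathcal C}\ \inf_{u\in\Uad}\int_Qq\,(u-u^*)
=\inf_{u\in\Uad}\ \max_{q\in\mathcal C}\int_Qq\,(u-u^*)\ge0 .
\]
Any maximizer on the left satisfies~\eqref{VI}. For the last assertion, choose in
\eqref{VI} the control equal to $u_{\min}$ on $\{q>0\}$, to $u_{\max}$ on $\{q<0\}$
and to $u^*$ elsewhere. The integrand is then nonpositive, so it vanishes almost
everywhere.
\end{proof}

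\begin{remark}
The adjoint state would be unique, and \eqref{frechet} would hold, at every control
satisfying~\eqref{final} if the integrated form of \eqref{E1} were valid for the
difference of any two adjoint states. This amounts to using $Ap$ as a test function
across $K(u)$. The dissipative terms are finite by~\eqref{reg3}, but we have not
been able to justify the chain rule for $\|\nabla p\|^2$ at the singular times.
\end{remark}

\end{document}
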